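# Integrable wavelet transforms: a characterization for all dilation groups, and the classification of the connected abelian ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H\le \mathrm{GL}(n,\mathbb R)$ be any closed subgroup. We prove that $\mathbb R^n\rtimes H$ has an admissible wavelet with integrable reproducing kernel if and only if the dual action of $H$ is proper and cocompact on some open set of full measure. We then determine, in every dimension, the connected abelian groups with this property. The answer is given in terms of Jordan blocks and complete simplicial fans. These results settle both questions left open by Currey, Führ and Taylor.

## 1. Introduction

Let $H\le\mathrm{GL}(n,\mathbb R)$ be closed and let $G=\mathbb R^n\rtimes H$. The quasi-regular representation and the wavelet transform are
$$\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),\qquad \mathcal W_\eta f(g)=\langle f,\pi(g)\eta\rangle .$$
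The closed invariant subspaces of $L^2(\mathbb R^n)$ are the spaces $\mathcal H_E=\{f:\hat f=1_E\hat f\}$, where $E$ is measurable and essentially invariant under the dual action $\xi\mapsto h^T\xi$. Write $\pi_E$ for the corresponding subrepresentation.

A vector $\eta\in\mathcal H_E$ is *admissible* if $\mathcal W_\eta:\mathcal H_E\to L^2(G)$ is an isometry. This is equivalent to the Calderón condition (see [F]):
$$\int_H|\hat\eta(h^T\xi)|^2\,dh=1_E(\xi)\quad\text{for a.e. }\xi. \tag{1.1}$$
Following [CFT], we call $\pi_E$ *integrable* if some admissible $\eta$ satisfies $\Delta_G^{-1/2}\mathcal W_\eta\eta\in L^1(G)$. This function is then a projection in $L^1(G)$. Integrability is also the basic hypothesis of coorbit theory.

Call $U\subset\mathbb R^n$ **good** if it is open and $H^T$-invariant, the action on $U$ is proper, and $U=H^TC$ for some compact $C\subset U$.

### Previous results

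- Gröchenig, Kaniuth and Taylor [GKT] settled the case $H=\exp(\mathbb RA)$. There $\pi$ is integrable exactly when the real parts of the eigenvalues of $A$ are all positive or all negative.
- Extending [KT], Currey, Führ and Taylor [CFT] showed that the existence of a conull good set is *sufficient* for integrability.
- For connected abelian $H$ with positive spectrum and dimension $d$, they proved a weaker *necessary* condition. If $\mathcal O_d$ is the union of the $d$-dimensional orbits, then $\mathcal O_d/H^T$ must contain a compact conull set. They also studied dimension three and a class of two-parameter groups.

They asked whether the gap between these two conditions can be closed [CFT, end of §2]. They also left open [CFT, §4] whether $\pi$ is integrable for
$$H_{\alpha,\beta}=\{\operatorname{diag}(e^s,e^t,e^{\alpha s+\beta t}):s,t\in\mathbb R\},\qquad \alpha\beta\ne0,\quad\max(\alpha,\beta)>0. \tag{1.2}$$
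The subsequent coorbit theory [FV, FVV] assumes a conull good set, under the name *integrably admissible*. The case $\alpha\beta<0$ of (1.2) is again recorded as open in [FV, §2.1].

### New results

**Theorem A.** *For every closed $H\le \mathrm{GL}(n,\mathbb R)$ and every subrepresentation $\pi_E$, the following are equivalent.*

1. *$\pi_E$ is integrable.*
2. *$E$ differs from a good set by a null set.*
3. *There is an admissible $\eta\in\mathcal H_E$ with $\hat\eta\in C_c^\infty$ such that $\mathcal W_\eta\eta(x,h)$ has compact support in $h$ and decays rapidly in $x$, uniformly in $h$.*

Thus the integrably admissible groups are exactly those for which $\pi$ is integrable.

Our second theorem makes this condition explicit for abelian groups. Let $H$ be closed and abelian. Factor each $h\in H^T$ as a commuting product $h=h_eh_+$, where $h_e$ is semisimple with eigenvalues of modulus one and $h_+$ has positive spectrum. The **shadow** of $H$ is the real span $\mathfrak h$ of the matrices $\log h_+$. If $H$ is connected with positive spectrum, then $\mathfrak h$ is simply the Lie algebra of $H^T$.

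Decompose $V=\mathbb R^n=\bigoplus_\lambda V_\lambda$ into the generalized weight spaces of $\mathfrak h$, where $\lambda\in\mathfrak h^*$. We call these the *blocks*. The unital algebra generated by $\mathfrak h$ is a product $\mathcal A=\prod\mathcal A_\lambda$ of local algebras. Let $\mathfrak m$ be its ideal of nilpotent elements. We call $V_\lambda$ a *Jordan block of size $m$* if $\dim V_\lambda=m$ and $\mathcal A_\lambda\cong\mathbb R[x]/(x^m)$, and we then fix such an isomorphism.

A **marking** assigns one of four types to each block. The type determines a vector space $B_\lambda$, a linear map $J_\lambda:\mathfrak h\to B_\lambda$ and, for types 1 and 3, a vector $s_\lambda\in B_\lambda$.

| Type | Allowed for | $B_\lambda$ | $J_\lambda X$ | $s_\lambda$ |
|---|---|---|---|---|
| 1 | any block | $\mathbb R$ | $\lambda(X)$ | $1$ |
| 2 | any block | $\mathbb R\oplus\mathfrak mV_\lambda$ | $(\lambda(X),\,(X-\lambda(X))\theta_\lambda)$ | none |
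| 3 | Jordan, odd size $m\ge3$ | $\mathbb R[x]/(x^m)$ | the image of $X$ | $x^{m-1}$ |
| 4 | Jordan, even size $m\ge4$ | $\mathbb R[x]/(x^{m-1})$ | the image of $X$ | none |

In type 2, $\theta_\lambda\in V_\lambda\setminus\mathfrak mV_\lambda$ is a parameter. Let $\theta$ be the tuple of these parameters, and put $B=\bigoplus B_\lambda$ and $J_\theta=(J_\lambda)_\lambda:\mathfrak h\to B$. Let $I$ be the set of blocks of types 1 and 3. For $\sigma\subset I$ put $\operatorname{cone}\sigma=\sum_{i\in\sigma}\mathbb R_{\ge0}s_i\subset B$.

The marking is **complete** if there is a family $\mathcal K$ of subsets of $I$, closed under taking subsets, such that for every $\theta$ the map
$$\mathfrak h\times|\mathcal K|\to B,\quad (X,t)\mapsto J_\theta X+t,\qquad\text{where }|\mathcal K|=\bigcup_{\sigma\in\mathcal K}\operatorname{cone}\sigma, \tag{1.3}$$
is bijective. In other words, $J_\theta$ is injective and $\mathcal K$ defines a complete simplicial fan in $B/J_\theta\mathfrak h$.

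**Theorem B.** *For a closed connected abelian $H\le\mathrm{GL}(n,\mathbb R)$, the following are equivalent.*

1. *$\pi$ is integrable.*
2. *Some nonzero subrepresentation of $\pi$ is integrable.*
3. *The shadow of $H$ has a complete marking.*

There are only finitely many markings and families $\mathcal K$ to consider. Often the test is a linear program. Suppose $\dim V_\lambda/\mathfrak mV_\lambda=1$ for all type 2 blocks. Then changing $\theta$ changes $J_\theta$ by an automorphism of $B$ that fixes the $s_i$, and the marking is complete if and only if
$$J_\theta\text{ is injective}\quad\text{and}\quad J_\theta\mathfrak h+\operatorname{cone}I=B. \tag{1.4}$$
Indeed, under (1.4) the origin is interior to the convex hull of the images of the $s_i$ in $B/J_\theta\mathfrak h$. Triangulating the boundary of this polytope without new vertices gives $\mathcal K$. If the quotient is zero, take $\mathcal K=\{\emptyset\}$.

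**Corollary C.** *Let $H$ be closed and abelian, not necessarily connected. Suppose its shadow contains no nonzero nilpotent matrix; this holds, for example, if $H$ is diagonalizable over $\mathbb C$. The following are equivalent.*

1. *$\pi$ is integrable.*
2. *$L^1(G)$ contains a nonzero idempotent.*
3. *$H$ contains a matrix whose eigenvalues all have modulus greater than $1$.*

*In particular, $\pi$ is integrable for all the groups (1.2).*

Nilpotent generators lead to quite different behavior. Let $\rho$ be the Radon–Hurwitz function: $\rho(2^{4p+q}\cdot\text{odd})=8p+2^q$ for $0\le q\le3$.

**Corollary D.** *Let $b\ge1$. There is a $b$-dimensional connected abelian unipotent group $N\le\mathrm{GL}(n,\mathbb R)$ such that $\pi$ is integrable for $H=\mathbb R_{>0}\cdot N$ if and only if $b<n\le b+\rho(b)$.*

In §7 we also show that the necessary condition of [CFT] is not sufficient, even when all of $\mathcal O_d/H^T$ is compact.

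**Related ideas.** The link between rank-one projections and properness is suggested by Green's theorem on continuous-trace crossed products [Gr]. For diagonal actions, the link between proper cocompact actions and complete fans is familiar from toric geometry [Ba, BP]. Radon–Hurwitz numbers arise in a similar way for compact Clifford–Klein forms [KY]. The main work in Theorem B is to show that the four types account for all nondiagonalizable behavior.

## 2. Proof of Theorem A

Left Haar measure on $G$ is $|\det h|^{-1}dx\,dh$, and $\Delta_G(x,h)=\Delta_H(h)/|\det h|$. For $\xi\in\mathbb R^n$ define a unitary representation of $G$ on $L^2(H)$ by
$$\Pi_\xi(x,h)f(g)=e^{-2\pi i\langle g^T\xi,x\rangle}\Delta_H(h)^{1/2}f(gh).$$
Given $F\in L^1(G)$, put $P_\xi=\Pi_\xi(F)$ and
$$k_h(\xi)=\Delta_H(h)^{1/2}|\det h|^{-1}\int F(x,h)e^{-2\pi i\langle\xi,x\rangle}dx .$$
Then $k_h\in C_0(\mathbb R^n)$ for a.e. $h$, and $\int\|k_h\|_\infty\Delta_H(h)^{-1/2}dh\le\|F\|_1$. Moreover,
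$$P_\xi f(g)=\int_Hk_h(g^T\xi)f(gh)\,dh,\qquad \|P_\xi\|\le\int_H\sup_{g\in H}|k_h(g^T\xi)|\,\Delta_H(h)^{-1/2}dh. \tag{2.1}$$
By dominated convergence, $\xi\mapsto P_\xi$ is strongly continuous. With $L_af(g)=f(a^{-1}g)$ we have
$$P_{a^T\xi}=L_a^{-1}P_\xi L_a\qquad(a\in H). \tag{2.2}$$
Hence $U_F=\{\xi:P_\xi\ne0\}$ is open and invariant.

**Lemma 2.1.** *If $F\neq0$ and every $P_\xi$ is idempotent, then $U_F$ is nonempty and equals $H^TC$ for some compact $C\subset U_F$.*

*Proof.* Let $\xi\notin U_F$. The integral kernel of $P_\xi$ vanishes, so $k_h(g^T\xi)=0$ for a.e. $(g,h)$. By continuity in $g$, we get $k_h(\xi)=0$ for a.e. $h$. Applying this to a countable dense subset of the complement of $U_F$ shows that $k_h\in C_0(U_F)$ for a.e. $h$. In particular, $U_F\ne\emptyset$.

Exhaust $U_F$ by compact sets $C_j\subset\operatorname{int}C_{j+1}$, and suppose there are points $\xi_j\in U_F\setminus H^TC_j$. Then (2.1) and dominated convergence give
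$$1\le\|P_{\xi_j}\|\le\int_H\sup_{U_F\setminus C_j}|k_h|\ \Delta_H(h)^{-1/2}dh\longrightarrow0,$$
a contradiction. ∎

**(1)⇒(2).** We may assume that $E$ is not null. Let $\eta$ be admissible with $F=\Delta_G^{-1/2}\mathcal W_\eta\eta\in L^1(G)$. We have
$$\mathcal W_\eta\eta(x,h)=|\det h|^{1/2}\int\hat\eta(\xi)\overline{\hat\eta(h^T\xi)}e^{2\pi i\langle\xi,x\rangle}d\xi. \tag{2.3}$$
Fourier inversion gives $k_h(\xi)=\hat\eta(\xi)\overline{\hat\eta(h^T\xi)}$ for a.e. $(h,\xi)$.

Put $u_\xi(g)=\hat\eta(g^T\xi)$. By Fubini's theorem, (2.1) and (1.1), almost every $\xi$ satisfies
$$P_\xi f=\langle f,u_\xi\rangle u_\xi,\qquad\|u_\xi\|=1_E(\xi).$$
Thus $U_F=E$ up to a null set. A strong limit of orthogonal projections of rank at most one is again such a projection. So $P_\xi$ is a rank-one orthogonal projection for *every* $\xi\in U_F$. By Lemma 2.1 the action on $U_F$ is cocompact.

To prove properness, suppose $\xi_j\to\xi$ and $a_j^T\xi_j\to\xi'$ in $U_F$. Choose unit vectors $u,u'$ in the ranges of $P_\xi,P_{\xi'}$. Then $P_{\xi_j}u\to u$ and $P_{a_j^T\xi_j}u'\to u'$. By (2.2), the vectors $P_{\xi_j}u$ and $L_{a_j}P_{a_j^T\xi_j}u'$ both lie in the one-dimensional range of $P_{\xi_j}$. Therefore
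$$|\langle L_{a_j}u',u\rangle|\to1.$$
Matrix coefficients of the regular representation vanish at infinity, so $(a_j)$ is relatively compact. Hence $U_F$ is good.

**(2)⇒(3)** is the construction of [CFT], which we recall. Let $U=H^TC$ be good, and choose $\phi\in C_c^\infty(U)$ with $\phi>0$ on $C$. The function $\omega(\xi)=\int_H|\phi(h^T\xi)|^2dh$ is positive and invariant on $U$. By properness it is finite and smooth. So $\hat\eta=\phi/\sqrt\omega$ lies in $C_c^\infty(U)$ and satisfies (1.1). Properness and (2.3) give the support and decay statements.

**(3)⇒(1)** is immediate. ∎

## 3. Good sets for abelian groups

From now on we replace $H$ by $H^T$, so that $H$ acts on $V$ by ordinary matrix multiplication.

**Lemma 3.1.** *Let $U$ be good. If a matrix $Z$ commutes with $H$, then $e^ZU=U$. If $W$ is an invariant subspace, then $U\cap W$ is good in $W$.*

*Proof.* Write $U=HC$ with $C$ compact. For small $|t|$ we have $e^{tZ}C\subset U$, hence $e^{tZ}U\subset U$. Iterating proves the first claim. For the second, note that $U\cap W=H(C\cap W)$. ∎

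**Lemma 3.2.** *Let $H$ be closed and abelian with shadow $\mathfrak h$, and let $K$ be the closure of $\{h_e:h\in H\}$. Every $K$-invariant good set for $\exp\mathfrak h$ is good for $H$. If $H$ is connected, then $H$ and $\exp\mathfrak h$ have the same good sets.*

*Proof.* On a joint generalized eigenspace in $\mathbb C^n$ with character $\chi$, the matrix $h_e$ is the scalar $\chi(h)/|\chi(h)|$. So $h\mapsto h_e$ and $h\mapsto\log h_+$ are continuous homomorphisms, and $K$ is compact. The closed abelian group $\tilde H=K\exp\mathfrak h\cong K\times\mathfrak h$ contains both $H$ and $\exp\mathfrak h$ as closed cocompact subgroups. For an $\tilde H$-invariant open set, goodness is therefore the same for all three groups.

If $H$ is connected, so is $\tilde H$. By Lemma 3.1, good sets for either subgroup are then automatically $\tilde H$-invariant. ∎

In §§3–6 we may thus assume $H=\exp\mathfrak h\cong\mathbb R^d$. By Theorem A, Theorem B follows from two statements:

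- a nonempty good set yields a complete marking (§5);
- a complete marking yields a conull good set (§6).

Write $v=\sum v_\lambda$ for the block decomposition of a vector. Every $\mathcal A$-submodule of $V$ is the direct sum of its intersections with the blocks, and
$$\exp(\mathcal A)v=\prod_\lambda(\mathbb R_{>0}v_\lambda+\mathfrak mv_\lambda).$$

Let $U$ be good. It is $\exp(\mathcal A)$-invariant by Lemma 3.1. Since $H$ has no nontrivial compact subgroup, it acts freely on $U$. Thus for $v\in U$ the map $X\mapsto Xv$ is injective on $\mathfrak h$, and $\dim\mathcal Av\ge d$. Call $v\in U$ a **vertex** if $\dim\mathcal Av=d$, that is, if $\mathfrak hv=\mathcal Av$.

**Lemma 3.3.** *For every $u\in U$, the module $\mathcal Au$ contains a vertex.*

*Proof.* Choose $v\in U\cap\mathcal Au$ with $\dim\mathcal Av$ minimal. Then every point of $U\cap\mathcal Av$ generates $\mathcal Av$. The set $\exp(\mathcal A)v\subset U$ is a connected component of the set of generators. It is therefore closed in $U\cap\mathcal Av$, so $H$ acts cocompactly on it. Under the exponential map, this action becomes the translation action of $\mathfrak h$ on the vector space $\mathcal A/\operatorname{Ann}v$. Hence $\mathfrak h$ maps onto that space. ∎

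We will use two standard topological facts.

**(S)** Let $\Sigma\subset U$ be a submanifold, and let $C\subset\Sigma$ be compact and meet each orbit at most once. If $T_c\Sigma\cap\mathfrak hc=0$ for all $c\in C$, then some neighborhood of $C$ in $\Sigma$ meets each orbit at most once. Indeed, $U/H$ is a Hausdorff manifold, and the map $\Sigma\to U/H$ is injective on $C$ and an immersion near $C$.

**(P)** Suppose continuous maps $f_j$ converge locally uniformly to a map $f$ that is a local diffeomorphism at $p$. Given a neighborhood of $p$, the map $f_j$ takes the value $f(p)$ in that neighborhood for all large $j$. This follows from Brouwer degree theory.

## 4. The structure of a block at a vertex

Fix a vertex $v$ of a good set $U$, and a block $V_\lambda$ with $k=\dim\mathcal Av_\lambda\ge2$. Put
$$v^*=v-v_\lambda,\qquad V'=\mathfrak mv_\lambda,\qquad S=\{w\in V_\lambda:\mathfrak mw\subset V'\},$$
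$$\mathfrak k=\{X\in\mathfrak h:Xv^*=0\},\qquad\mathfrak n=\mathfrak k\cap\ker\lambda .$$
The map $X\mapsto Xv$ is a bijection from $\mathfrak h$ onto $\mathcal Av_\lambda\oplus\mathcal Av^*$. Hence $\dim\mathfrak k=k$ and $\dim\mathfrak n=\dim V'=k-1=:b$.

**Lemma 4.1.** *Let $S^\circ$ be the component of $S\setminus V'$ that contains $v_\lambda$. Then $w+v^*$ is a vertex of $U$ for every $w\in S^\circ$. Consequently, for every $w\in S\setminus V'$, the map $X\mapsto Xw$ is injective on $\mathfrak k$, and $\mathfrak nw=\mathfrak mw=V'$.*

*Proof.* For $w\in S^\circ$, the submodule $W(w)=(\mathbb Rw+V')\oplus\mathcal Av^*$ has dimension $d$. So every point of $U\cap W(w)$ is a vertex and generates $W(w)$.

The set of $w\in S^\circ$ with $w+v^*\in U$ is open and nonempty. To see that it is closed, let $w_j$ belong to it, with $w_j\to w\in S^\circ$. By cocompactness, after passing to a subsequence, $h_j(w_j+v^*)\to u\in U$ for some $h_j\in H$. Then
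$$u_\lambda\in\mathbb R_{\ge0}w+V',\qquad u_\mu\in\mathbb R_{\ge0}v_\mu+\mathfrak mv_\mu\quad(\mu\ne\lambda).$$
So $u$ lies in $W(w)$ and generates it. It follows that the scalar coefficients above can be taken positive, and that $\mathfrak mu_\lambda=V'$. Hence $w+v^*\in\exp(\mathcal A)u\subset U$.

The last statement follows from freeness and a dimension count, since $S\setminus V'=S^\circ\cup(-S^\circ)$. ∎

**Proposition 4.2.** *Either $\mathfrak mv_\lambda=\mathfrak mV_\lambda$, or $V_\lambda$ is a Jordan block of size $k+1$.*

*Proof.* The first alternative says that $S=V_\lambda$. Assume $S\ne V_\lambda$. Since $\mathfrak m$ is nilpotent, there is $w\in V_\lambda\setminus S$ with $\mathfrak mw\subset S$.

Identify $\mathcal Aw$ with the local algebra $R=\mathcal A/\operatorname{Ann}w$, with $w$ corresponding to $1$. Its maximal ideal $M=\mathfrak mw$ lies in $S$ but not in $V'$. By Lemma 4.1,
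$$M^2=V',\qquad yM=\mathfrak ny=M^2\quad\text{for all }y\in M\setminus M^2. \tag{4.1}$$
Let $\nu\ge2$ be the largest integer with $M^\nu\ne0$. For $y\in M\setminus M^2$ the map $X\mapsto Xy$ is injective on $\mathfrak k$. We may therefore regard $\mathfrak k$ as a subspace of $R$, and $\mathfrak k\cap M^\nu=0$. Put $e_j=\dim M^j/M^{j+1}$. Then $\dim R/\mathfrak k=e_1$.

**Step 1: $e_1=1$.** Suppose $e_1\ge2$. For $y_1,\dots,y_j\in M\setminus M^2$, (4.1) gives $y_1\cdots y_jM=M^{j+1}$. If $j<\nu$, this forces $y_1\cdots y_j\notin M^{j+1}$. Thus multiplication by $y_1\cdots y_{j-1}$ defines a map
$$M/M^2\to M^j/M^{j+1} \tag{4.2}$$
that is surjective for $j\le\nu$ and bijective for $j<\nu$.

It is also bijective when $j=\nu=2$. In that case any nonzero $X\in\mathfrak n$ induces an injection $M/M^2\to M^2$, so $e_2\ge e_1$.

In all cases, then, $e_2=e_1$, and multiplication $M/M^2\times M/M^2\to M^2/M^3$ has no zero divisors. By Hopf's theorem [Ho], a symmetric bilinear map $\mathbb R^e\times\mathbb R^e\to\mathbb R^e$ without zero divisors exists only for $e\le2$. So $e_1=2$.

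Let $D$ be a two-dimensional complement of $M^2$ in $M$, with unit circle $S^1$. The determinant of the map $\mathfrak n\to M^2$, $X\mapsto Xy$, is a homogeneous polynomial of degree $b$ in $y\in D$ with no zero on $S^1$. So $b$ is even. Since $b=2(\nu-2)+e_\nu$ and $1\le e_\nu\le2$, we obtain $e_\nu=2$. Consequently $R=\mathfrak k\oplus M^\nu$, and (4.2) is bijective for $j=\nu$ as well.

The symmetric product map $(S^1)^\nu\to M^\nu\setminus\{0\}$ therefore has the same winding number $\pm1$ in each variable. So the loop $y\mapsto y^\nu$ has winding number $\pm\nu$. Let $\operatorname{pr}:R\to M^\nu$ be the projection along $\mathfrak k$. Uniformly in $y\in S^1$,
$$\operatorname{pr}\log(\varepsilon+y)=\frac{(-1)^{\nu-1}}{\nu\varepsilon^\nu}\big(y^\nu+o(1)\big)\qquad(\varepsilon\downarrow0).$$
For small $\varepsilon$ this loop has winding number $\pm\nu$. Since $\nu\ge2$, it is not injective. Hence there are distinct $y_1,y_2\in S^1$ with $\varepsilon+y_1\in\exp(\mathfrak k)(\varepsilon+y_2)$.

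Now take $C=S^1+v^*$ and $\Sigma=\{\varepsilon+y+v^*:|\varepsilon|<\varepsilon_0,\ y\in S^1\}$. Since $S\setminus V'$ is connected, Lemma 4.1 gives $C\subset U$, and so $\Sigma\subset U$ for small $\varepsilon_0$. The group $H$ preserves the ray of $y$ modulo $M^2$, so $C$ meets each orbit at most once. Finally,
$$\mathfrak h(y+v^*)=(\mathbb Ry+M^2)\oplus\mathcal Av^*$$
meets the tangent space of $\Sigma$ trivially. Thus (S) applies and contradicts the preceding paragraph. Hence $e_1=1$.

**Step 2: $V_\lambda$ is a Jordan block.** Call a submodule $W\subset V_\lambda$ *uniserial* if every $\mathfrak m^jW/\mathfrak m^{j+1}W$, $j\ge0$, has dimension at most one. Put $W^+=\{z\in V_\lambda:\mathfrak mz\subset W\}$. We claim that
$$W\text{ uniserial and }\dim W\ge2\quad\Longrightarrow\quad\dim W^+/(\mathfrak mW)^+\le1. \tag{4.3}$$
Choose $a_0\in\mathfrak m$ inducing an isomorphism $W/\mathfrak mW\to\mathfrak mW/\mathfrak m^2W$. Suppose $z\in W^+$ and $a_0z\in\mathfrak mW$. For every $a\in\mathfrak m$ we have $a_0(az)=a(a_0z)\in\mathfrak m^2W$, so $az\in\mathfrak mW$. Thus the kernel of $a_0:W^+\to W/\mathfrak mW$ is $(\mathfrak mW)^+$, which proves (4.3).

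By Step 1, $V'=M^2$ is uniserial. We next show that $\dim S/V'=1$. If $b=1$, a generator of $\mathfrak n$ maps $S$ to $V'$ with kernel contained in $V'$, so $\dim S\le2$. If $b\ge2$, Lemma 4.1 gives $(\mathfrak mV')^+=V'$, and we apply (4.3) to $V'$.

So $W=S$ is uniserial, has dimension at least two, and satisfies $(\mathfrak mW)^+=W$. Suppose a proper submodule $W$ of $V_\lambda$ has these three properties. Then $W^+\ne W$, and (4.3) gives $\dim W^+/W=1$. Also $\mathfrak mW^+\not\subset\mathfrak mW$, so $\mathfrak mW^+=W$. Hence $W^+$ has the same three properties.

By induction $V_\lambda$ is uniserial. It is therefore isomorphic to $\mathcal A_\lambda$, and the maximal ideal of $\mathcal A_\lambda$ is principal. So $V_\lambda$ is a Jordan block, of some size $m>k$.

**Step 3: $m=k+1$.** Suppose $m\ge k+2$. Identify the submodule of dimension $k+2$ with $R'=\mathbb R[x]/(x^{k+2})$, in such a way that $v_\lambda=x^2$. Then $R'=\mathfrak k\oplus\operatorname{span}(x^k,x^{k+1})$. By (S) with $C=\{v\}$, distinct monic quadratic polynomials close to $x^2$ lie in distinct $\exp(\mathfrak k)$-orbits.

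For $\delta,r>0$ and $0<\vartheta<\pi$, put $\varepsilon=\delta/r$ and $q=x^2-2\varepsilon x\cos\vartheta+\varepsilon^2$. Then
$$\log q=2\log\varepsilon-\sum_{j=1}^{k+1}\frac{2\cos j\vartheta}{j\varepsilon^j}x^j. \tag{4.4}$$
Project along $\mathfrak k$, and multiply the coefficient of $x^j$ by $-j\delta^j/2$ for $j=k,k+1$. This gives a map $\Psi_\delta(r,\vartheta)\in\mathbb R^2$ whose value determines the $\exp(\mathfrak k)$-orbit of $q$. As $\delta\to0$, it converges locally uniformly to
$$\Psi(r,\vartheta)=\big(r^k\cos k\vartheta,\ r^{k+1}\cos(k+1)\vartheta\big).$$
The Jacobian of $\Psi$ is $-k(k+1)r^{2k}\sin\vartheta\ne0$.

Since $k\ge2$, both angles $\vartheta_\pm=\frac\pi k\pm\frac\pi{k+1}$ lie in $(0,\pi)$, and $\Psi(1,\vartheta_+)=\Psi(1,\vartheta_-)$. By (P), for small $\delta$ the map $\Psi_\delta$ takes this value in each of two fixed disjoint discs around the points $(1,\vartheta_\pm)$. This gives distinct monic quadratics in the same orbit, arbitrarily close to $x^2$, a contradiction. ∎

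## 5. A nonempty good set yields a complete marking

### The marking

Let $U\ne\emptyset$ be good. Consider the submodules $W=\bigoplus W_\lambda$ that meet $U$ and in which each $W_\lambda$ is one of the following:

- a one-dimensional submodule of $V_\lambda$;
- $\mathfrak mV_\lambda$, where $V_\lambda$ is a Jordan block of even size at least 4;
- $V_\lambda$ itself.

Fix such a $W$ of minimal dimension. Assign type 1 in the first case and type 4 in the second. Among the remaining blocks, assign type 3 to the Jordan blocks of odd size at least 3, and type 2 to all others.

Let $v\in U\cap W$ be a vertex, and let $\lambda$ not be of type 1. By minimality, $v_\lambda$ lies in no one-dimensional submodule, so $\dim\mathcal Av_\lambda\ge2$ and Proposition 4.2 applies.

For type 2 the second alternative of that proposition is impossible. Odd size would give type 3, and even size would allow us to shrink $W_\lambda$ to $\mathfrak mV_\lambda$. So $\mathfrak mv_\lambda=\mathfrak mV_\lambda$. For type 4 the first alternative is impossible, because $v_\lambda\in\mathfrak mV_\lambda$. It follows that
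$$u_\lambda\notin\mathfrak mW_\lambda\ \text{ for types 2 and 4},\qquad u_\lambda\notin\mathfrak m^2W_\lambda\ \text{ for type 3} \tag{5.1}$$
for every vertex $u\in U\cap W$. By Lemma 3.3, (5.1) holds for every $u\in U\cap W$.

### The family $\mathcal K$

Fix a vertex $v^0\in U\cap W$. Let $\Theta$ be the product, over the type 2 blocks, of the components of $V_\lambda\setminus\mathfrak mV_\lambda$ containing $v^0_\lambda$. Apply Lemma 4.1 to one type 2 block at a time. It shows that $\mathfrak m\theta_\lambda=\mathfrak mV_\lambda$ for $\theta\in\Theta$, and it gives the following property.

**(V)** If the type 2 components of a vertex in $U\cap W$ form a point of $\Theta$, then replacing them by any other point of $\Theta$ gives another vertex of $U$.

For each block not of type 2, choose a generator $g_\lambda$ of $W_\lambda$ with $v^0_\lambda\in\mathbb R_{\ge0}g_\lambda+\mathfrak mg_\lambda$. For $\theta\in\Theta$, let $g_\theta$ be the vector with components $\theta_\lambda$ in the type 2 blocks and $g_\lambda$ in the others. Put $\Omega_\theta=\exp(\mathcal A)g_\theta$. By (V), the closure of $\Omega_\theta$ meets $U$. Since $U$ is open and $\exp(\mathcal A)$-invariant, $\Omega_\theta\subset U$. Define
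$$\sigma(u)=\{i\in I:u_i\in\mathfrak mW_i\},\qquad\mathcal K_\theta=\{\sigma(u):u\in U\cap\overline{\Omega_\theta}\}.$$
Adding small positive multiples of the $g_i$ shows that $\mathcal K_\theta$ is closed under taking subsets.

Fix $\theta\in\Theta$, and identify $\mathcal Ag_\theta$ with the algebra $\mathcal A/\operatorname{Ann}g_\theta$. As a vector space this algebra is $B$, and the image of $X\in\mathfrak h$ in it is $J_\theta X$. Put $Q=B/J_\theta\mathfrak h$. We denote images in $Q$ by bars, and write $C(\sigma)$ for the image of $\operatorname{cone}\sigma$.

By (5.1), the annihilator in $B$ of a point $u\in U\cap\overline{\Omega_\theta}$ is spanned by the $s_i$ with $i\in\sigma(u)$. Freeness now shows that $J_\theta$ is injective and that the $\bar s_i$, $i\in\sigma(u)$, are linearly independent. Also, $u$ is a vertex exactly when $|\sigma(u)|=\dim Q$.

We need one asymptotic formula. Suppose $i\in\sigma(u)$, and $y\in B_i$ has positive constant term and tends to $u_i$. Then
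$$\log y=-t(y)s_i+o(t(y)),\qquad t(y)\to+\infty. \tag{5.2}$$
For type 1, take $t(y)=-\log y$. For type 3, write $y=a_0+a_1x+\cdots$ and take $t(y)=(a_1/a_0)^{m-1}/(m-1)$. Here $a_0\to0$, the coefficient $a_1$ has a nonzero limit, and $m-1$ is even. So (5.2) follows from the finite series for the logarithm.

**Claim 1.** *For every $\tau\in\mathcal K_\theta$ and $z\in Q$ there is $\sigma\in\mathcal K_\theta$ with $\sigma\supset\tau$ and $z\in C(\sigma)+\operatorname{span}C(\tau)$.*

Write $\tau=\sigma(u)$ and $z=\bar Z$. The points $e^{-jZ}u$ lie in $U$. By cocompactness, along a subsequence there are $\beta_j\in-jZ+J_\theta\mathfrak h$ with
$$e^{\beta_j}u\to u'\in U\cap\overline{\Omega_\theta}.$$
Put $\sigma=\sigma(u')\supset\tau$. The block components of $\beta_j$ outside $\sigma$ are bounded. For $i\in\tau$, the component is bounded modulo $\mathbb Rs_i$, by (5.1). For $i\in\sigma\setminus\tau$ we use (5.2). Altogether, modulo $\operatorname{span}C(\tau)$,
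$$jz=\sum_{i\in\sigma\setminus\tau}t_{ij}\bar s_i+o\Big(\sum_it_{ij}\Big)+O(1),\qquad t_{ij}\ge0.$$
The $\bar s_i$, $i\in\sigma$, are independent, so $t_{ij}=O(j)$. Dividing by $j$ and passing to a limit proves the claim.

**Claim 2.** *For distinct $\sigma\in\mathcal K_\theta$, the cones $C(\sigma)$ have disjoint interiors in $Q$.*

Let $z=\bar Z$ be interior to $C(\sigma)$, where $\sigma=\sigma(u)$. We show that the orbit of $e^{-jZ}$ converges to the orbit of $u$ in the Hausdorff space $U/H$. This implies that $z$ determines $\sigma$.

For $t\in(0,\infty)^\sigma$, choose $\varepsilon_i>0$ with $t(u_i+\varepsilon_i)=t_i$, and set
$$\beta(t)=\sum_{i\in\sigma}\log(u_i+\varepsilon_i)+\sum_{\lambda\notin\sigma}\log u_\lambda .$$
By (5.2), the maps $t\mapsto-\overline{\beta(jt)}/j$ converge locally uniformly to the linear isomorphism $t\mapsto\sum t_i\bar s_i$. By (P), for large $j$ they take the value $z$ at points $t^{(j)}$ lying in a fixed compact subset of $(0,\infty)^\sigma$. Then $e^{\beta(jt^{(j)})}$ lies in the orbit of $e^{-jZ}$ and tends to $u$. This proves the claim.

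### Completeness

Claim 1 with $\tau=\emptyset$ shows that (1.3) is surjective for $\mathcal K_\theta$.

For injectivity, suppose $y\in Q$ has two representations as combinations of the $\bar s_i$ with strictly positive coefficients, supported on $\tau$ and $\tau'$ in $\mathcal K_\theta$. Choose $z$ outside all proper subspaces spanned by subsets of the $\bar s_i$. Claim 1 gives $\sigma\supset\tau$ and $\sigma'\supset\tau'$ such that $y+\delta z\in C(\sigma)\cap C(\sigma')$ for all small $\delta>0$. For all but finitely many $\delta$ this point avoids those subspaces, so it is interior to both cones. Claim 2 gives $\sigma=\sigma'$. By linear independence the two representations agree. So (1.3) is bijective for $\mathcal K_\theta$.

The same argument shows that every maximal member of $\mathcal K_\theta$ has $\dim Q$ elements, and hence comes from a vertex. By (V), $\mathcal K_\theta$ does not depend on $\theta\in\Theta$.

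Finally, an arbitrary parameter differs from a point of $\Theta$ only by signs. This changes $J_\theta$ by an automorphism of $B$ that fixes every $s_i$. The marking is therefore complete. ∎

## 6. A complete marking yields a conull good set

Fix a complete marking and a family $\mathcal K$ as in (1.3). For type 2, let $\Theta_\lambda$ now be the unit sphere of a complement of $\mathfrak mV_\lambda$ in $V_\lambda$. For the other types let $\Theta_\lambda$ be a point. Let $\widehat B_\lambda$ be $B_\lambda$, enlarged for $\lambda\in I$ by allowing the coefficient of $s_\lambda$ to take the value $-\infty$.

**Lemma 6.1.** *For each block there is an open conull invariant set $Y_\lambda\subset V_\lambda$ and a continuous proper map $(\theta_\lambda,L_\lambda):Y_\lambda\to\Theta_\lambda\times\widehat B_\lambda$ such that $\theta_\lambda$ is invariant, $L_\lambda$ is finite almost everywhere, and*
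$$L_\lambda(e^Xv)=L_\lambda(v)+J_\lambda X+\operatorname{err}(X,v). \tag{6.1}$$
*Here $J_\lambda$ is taken at the parameter $\theta_\lambda(v)$. For every $\delta>0$ the error satisfies $|\operatorname{err}(X,v)|\le\delta|X|+C_\delta$, uniformly in $v$.*

*Proof.* **Type 1.** Take $Y_\lambda=V_\lambda$ and $L_\lambda(v)=\log|v|$. The norms of $e^{\pm(X-\lambda(X))}$ on $V_\lambda$ grow at most polynomially in $|X|$. So the error is $O(\log(2+|X|))$.

**Type 2.** Take $Y_\lambda=V_\lambda\setminus\mathfrak mV_\lambda$. Surjectivity in (1.3) implies that $J_\lambda$ is onto for every $\theta_\lambda$. Thus $\mathcal A/\operatorname{Ann}\theta_\lambda\cong B_\lambda$, and
$$\Theta_\lambda\times B_\lambda\to Y_\lambda,\qquad(\theta_\lambda,J_\lambda X)\mapsto e^X\theta_\lambda$$
is a well-defined bijection. It is continuous, because $J_\lambda$ has a right inverse depending continuously on $\theta_\lambda$. By invariance of domain it is a homeomorphism. Its inverse satisfies (6.1) with zero error.

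**Types 3 and 4.** Identify $V_\lambda$ with $\mathbb R[x]/(x^{r+1})$, where $r=m-1$, and put $\mathfrak p=\operatorname{span}(1,\dots,x^{r-1})$. For $v=a_0+a_1x+\cdots$ with $a_0\ne0$, write
$$\log\big((\operatorname{sgn}a_0)v\big)=p(v)+\Phi(v)x^r,\qquad p(v)\in\mathfrak p .$$
The sign of $a_0$, together with $p$ and $\Phi$, gives coordinates on $\{a_0\ne0\}$. In these coordinates $H$ acts by translations.

In type 3, where $r$ is even, take
$$Y_\lambda=\{a_0\ne0\}\cup\{a_1>0\},\qquad\Gamma=\{\varepsilon+x+\varepsilon^3x^r:\varepsilon\in\mathbb R\}.$$
On $\Gamma$, for $\varepsilon\ne0$,
$$\Phi=\varepsilon^2-\frac{1}{r\varepsilon^r},\qquad p=\log|\varepsilon|+\sum_{j=1}^{r-1}\frac{(-1)^{j-1}}{j\varepsilon^j}x^j.$$
In type 4, where $r$ is odd, take
$$Y_\lambda=\{(a_0,a_1)\ne0\},\qquad\Gamma=\{a_0+a_1x:a_0^2+a_1^2=1\}.$$
On $\Gamma$, for $a_0\ne0$ and $\tau=a_1/a_0$,
$$\Phi=\frac{\tau^r}{r},\qquad p=-\tfrac12\log(1+\tau^2)+\sum_{j=1}^{r-1}\frac{(-1)^{j-1}\tau^j}{j}x^j.$$

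In both cases, $\Phi$ maps each of the arcs $\Gamma\cap\{\pm a_0>0\}$ homeomorphically onto $\mathbb R$. On these arcs $p=f_\pm(\Phi)$, where $f_\pm$ is continuous. The formulas show that $f_\pm'(\Phi)\to0$ as $|\Phi|\to\infty$. Therefore
$$|f_\pm(\Phi+c)-f_\pm(\Phi)|\le\delta|c|+C_\delta\qquad\text{for all }\Phi,c\in\mathbb R. \tag{6.2}$$

Also, $\exp\mathfrak p$ acts simply transitively on each of the sets $\{a_0=0,\ \pm a_1>0\}$. Hence $(q,\gamma)\mapsto e^q\gamma$ is a continuous bijection $\mathfrak p\times\Gamma\to Y_\lambda$. By invariance of domain it is a homeomorphism. Define
$$L_\lambda(e^q\gamma)=\begin{cases}q+\Phi(\gamma)x^r&\text{in type 3, with }\Phi(x)=-\infty,\\ q\bmod x^r&\text{in type 4.}\end{cases}$$
This map is continuous and proper.

Suppose $X$ acts on the block as $p_0+cx^r$, with $p_0\in\mathfrak p$. On $\{a_0\neq0\}$ we have $q=p(v)-f_\pm(\Phi(v))$, so (6.2) gives (6.1). On $\{a_0=0\}$, the map $e^X$ adds exactly $p_0$ to $q$, so (6.1) holds with zero error. ∎

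Take the product over all blocks. This gives a proper map $(\theta,L):Y\to\Theta\times\widehat B$, with $\Theta$ compact. Let $\sigma(v)\subset I$ be the set of infinite coordinates of $L(v)$, and put
$$U=\{v\in Y:\sigma(v)\in\mathcal K\}.$$
This set is invariant and conull. It is open because $\mathcal K$ is closed under taking subsets.

**The action on $U$ is proper.** Suppose $v_j\to v$ and $v_j'=e^{X_j}v_j\to v'$ in $U$, with $|X_j|\to\infty$. After perturbing $v_j$ and passing to a subsequence, we may assume that $L(v_j)$ is finite and that $X_j/|X_j|\to X\ne0$. By (6.1),
$$J_{\theta(v)}X=\lim_j\frac{L(v_j')-L(v_j)}{|X_j|}.$$
Now $-L(v_j)$ stays within bounded distance of $\operatorname{cone}\sigma(v)$, and $-L(v'_j)$ stays within bounded distance of $\operatorname{cone}\sigma(v')$. So $J_{\theta(v)}X$ belongs to the closed cone $\operatorname{cone}\sigma(v)-\operatorname{cone}\sigma(v')$. This contradicts injectivity in (1.3).

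**The action on $U$ is cocompact.** Let $\chi_\theta:B\to\mathfrak h$ be the first component of the inverse of (1.3). It is linear on each of the finitely many closed convex cones $J_\theta\mathfrak h+\operatorname{cone}\sigma$, which cover $B$. So it is Lipschitz. By compactness of $\Theta$, the Lipschitz constant can be chosen independent of $\theta$.

For $v$ with $L(v)$ finite, put $\chi(v)=\chi_{\theta(v)}(-L(v))$. If $X=\chi(v)$, then (6.1) gives
$$-L(e^Xv)\in|\mathcal K|-\operatorname{err}(X,v).$$
Since $\chi_\theta$ vanishes on $|\mathcal K|$, a sufficiently small choice of $\delta$ yields
$$|\chi(e^Xv)|\le\tfrac12|\chi(v)|+c,$$
with $c$ independent of $v$. Iterating, we see that every orbit on which $L$ is finite meets $D=\{v:|\chi(v)|\le2c+1\}$.

The set $L(D)$ lies within bounded distance of $-|\mathcal K|$. Its closure in $\widehat B$ is therefore compact, and at each point of that closure the set of infinite coordinates belongs to $\mathcal K$. So $\overline D$ is a compact subset of $U$. The set $H\overline D$ is dense in $U$, and it is closed in $U$ by properness. Thus $U=H\overline D$.

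This completes the proof of Theorem B. ∎

## 7. Corollaries and examples

**Proof of Corollary C.** The implication (1)⇒(2) was noted in §1.

(2)⇒(3). Lemma 2.1 gives a nonempty open invariant set $U_F$ on which the action is cocompact. Suppose no $X\in\mathfrak h$ has $\lambda(X)>0$ for all weights $\lambda$. By Gordan's theorem, $\sum c_\lambda\lambda=0$ for some $c_\lambda\ge0$, not all zero. Choose $K$-invariant norms on the spaces $V_\lambda/\mathfrak mV_\lambda$, and put
$$f(v)=\prod_{c_\lambda>0}\|v_\lambda+\mathfrak mV_\lambda\|^{c_\lambda}.$$
This function is continuous, $H$-invariant, homogeneous of positive degree, and positive on a dense set. By cocompactness it attains a positive maximum on the open set $U_F$, which contradicts homogeneity.

So the open cone $\{X:\lambda(X)>0\text{ for all }\lambda\}$ is nonempty. It meets the cocompact subgroup $\{\log h_+:h\in H\}$ of $\mathfrak h$, and this gives (3).

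(3)⇒(1). Give every block type 1. Then $J$ is injective, since $\mathfrak h$ has no nonzero nilpotent element. Also $J\mathfrak h$ contains a vector with all coordinates positive. So (1.4) holds. The good set of §6 is $\{v:\{\lambda:v_\lambda=0\}\in\mathcal K\}$, which is $K$-invariant. Now apply Lemma 3.2 and Theorem A.

For the groups (1.2), there are $s,t>0$ with $\alpha s+\beta t>0$, so (3) holds. ∎

**Proof of Corollary D.** We use the following theorem [Ad, ALP]: the largest dimension of a linear space of real $b\times b$ matrices whose nonzero elements are all invertible is $\rho(b)$.

Here $\mathfrak h=\mathbb R1\oplus\mathfrak n$, where $\mathfrak n$ consists of nilpotent matrices and $\dim\mathfrak n=b$. There is a single block. We consider its possible types in a complete marking.

- Type 1 is impossible, because $J$ vanishes on $\mathfrak n$.
- In type 2, $\dim\mathfrak mV=b$, and $X\mapsto X\theta$ is an isomorphism $\mathfrak n\to\mathfrak mV$ for every nonzero $\theta$ in a complement of $\mathfrak mV$. So $1\le n-b\le\rho(b)$.
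- In type 3, a single ray cannot cover a nonzero vector space. So $J$ is bijective and $n=b+1$.
- In type 4, $n=b+2$ with $b$ even, and then $\rho(b)\ge2$.

Conversely, let $\mathcal M$ be a space of matrices as above, of dimension $n-b$. On $V=\mathcal M\oplus\mathbb R^b$, let $\mathfrak n$ consist of the maps $(A,y)\mapsto(0,At)$ with $t\in\mathbb R^b$. The type 2 marking is then complete. ∎

**Example 7.1 (the open case of [CFT]).** For $H_{\alpha,\beta}$ the good sets can be seen directly. Put
$$U_1=\{v_1\ne0,\ (v_2,v_3)\ne0\},\qquad U_2=\{v_2\ne0,\ (v_1,v_3)\ne0\}.$$
If $\beta>0$, then $U_1$ is good, with compact section $\{|v_1|=1,\ v_2^2+v_3^2=1\}$. Likewise, $U_2$ is good if $\alpha>0$. The action on all of $\mathcal O_2$ is not proper, as shown in [CFT], but it becomes proper and cocompact after a suitable null set is removed.

This example corrects two statements in the literature. First, the groups (1.2) are integrably admissible, contrary to [FV, §2.1]. Second, for $\alpha,\beta>0$ the conull good set is not unique, contrary to the uniqueness theorem in §2.2 of the arXiv version of [FVV]. The proof given there asserts that a union of two conull good sets is good. Here $U_1\cup U_2=\mathcal O_2$ is not good.

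**Example 7.2 (the necessary condition of [CFT] is not sufficient).** Let $V=\mathbb R[x]/(x^n)$ and $\mathfrak h=\operatorname{span}(1,x,\dots,x^{d-1})$, with $1\le d\le n$. By Theorem B,
$$\pi\text{ is integrable}\iff d=1,\quad\text{or } d=n,\quad\text{or } d=n-1\text{ with }n\text{ even}.$$
In particular, $\pi$ is not integrable for $(n,d)=(5,3)$. We show that $\mathcal O_3/H$ is nevertheless compact in this case.

We have $\mathcal O_3=V\setminus(x^3)$. Since $H$ contains the positive scalars, it suffices to show that every orbit in $\mathcal O_3$ contains a polynomial of degree at most two. The orbits of nonunits are represented by $\pm x^2$ and by $\pm x(1+\tau x)$, $\tau\in\mathbb R$.

The orbit of a unit $v$ is determined by its sign and by the coefficients of $x^3$ and $x^4$ in $\log(\pm v)$. For $v=1-2rx\cos\vartheta+r^2x^2$ these coefficients are
$$\big(-\tfrac23r^3\cos3\vartheta,\ -\tfrac12r^4\cos4\vartheta\big).$$
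On $[\pi/8,5\pi/8]$ the curve $(\cos3\vartheta,\cos4\vartheta)$ avoids the origin and makes a full turn around it. So these pairs, with $r\ge0$, fill $\mathbb R^2$.

**Example 7.3 (type 3 is needed).** On $\mathbb R[x]/(x^3)\oplus\mathbb R$, let
$$\mathfrak h_\pm=\{(a+bx+cx^2,\ \pm c):a,b,c\in\mathbb R\}.$$
By (1.4), the marking with types $(3,1)$ is the only complete marking of $\mathfrak h_+$, and $\mathfrak h_-$ has none. So $\pi$ is integrable for $\mathfrak h_+$ but not for $\mathfrak h_-$, although their complexifications are conjugate via $x\mapsto ix$.
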